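\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\swapnumbers
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{exam}[thm]{Example}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\mF}{\mathcal{F}}
\newcommand{\mC}{\mathcal{C}}
\newcommand{\mT}{\mathcal{T}}
\newcommand{\mL}{\mathcal{L}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bPi}{\overline{\Pi}}

\begin{document}

\title{Honest and adaptive credible sets\\ for support boundary recovery}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We observe a Poisson point process with intensity $n\one(f(x)\le y)$ and ask whether a posterior can report its own error. We show that every prior can be modified so that its credible sets, enlarged by a universal factor, are honest confidence sets over all measurable $f:[0,1]\to[0,1]$, while their size is governed by the small ball rate of the original prior. No smoothness or self-similarity is assumed. For a single wavelet prior, the pointwise credible intervals cover the boundary at most points and have minimax average length for every H\"older smoothness $\beta>0$. The $L^p$-credible balls adapt to all $\beta$ if $p\le1/2$, and to $\beta\le1/(2p-1)$ if $1/2<p\le1$. No honest confidence ball does better. We also prove an identity that controls the lower credible bounds of any prior with a random shift, for every bounded truth.
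\end{abstract}

\section{Introduction}

Let $N=\sum_i\delta_{(X_i,Y_i)}$ be a Poisson point process on $[0,1]\times\R$ with intensity
\[
\lambda_f(x,y)=n\one(f(x)\le y).
\]
The points fill the region above the graph of an unknown function $f$, which is to be recovered. This support boundary model is the prototype of an irregular nonparametric experiment and arises as a limit of regression with one-sided errors \cite{MR}. For boundaries of H\"older smoothness $\beta$ the minimax rate is $n^{-\beta/(\beta+1)}$, cf.\ \cite{KT}.

Rei\ss\ and Schmidt-Hieber \cite{RSH1} developed the theory of posterior contraction for this model. A contraction rate depends on the unknown truth, so it does not tell the user how accurate a given reconstruction is. That is the task of credible sets. In \cite{RSH2} the same authors showed that credible intervals for $\int f$ have the correct coverage when a piecewise constant prior meets a piecewise constant truth, and that the coverage can tend to zero already for $f(x)=x$. They read this as evidence that coverage requires a prior tailored to the true function.

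Experience with regular models points the same way. A confidence set is called honest if its coverage holds uniformly over the parameter space, and adaptive if its size matches the minimax rate for the unknown smoothness. In regular models the two requirements conflict. Honest bands cannot adapt \cite{Low,GW}. Honest $L^2$-balls adapt only within a window of smoothness indices \cite{RvdV,BN}, and the range remains limited for bands that may miss a small set of points \cite{CLM}. Coverage theorems for adaptive credible sets therefore exclude some truths through self-similarity or polished tail conditions \cite{SvdVvZ,SnvdV,RS}.

We show that for support boundary recovery no truth has to be excluded. Starting from an arbitrary prior, we restrict it to sieves and add a rough term, a \emph{nugget}, whose distribution is a further unknown parameter. The ordinary posterior of the resulting prior has the following properties.
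\begin{itemize}
\item For \emph{every} measurable $f_0:[0,1]\to[0,1]$ and $0<p\le1$, all $L^p$-credible balls contain $f_0$ with prescribed probability after enlargement by a constant factor. Enlarged pointwise credible intervals contain $f_0(x)$ for all $x$ outside a set of prescribed small measure. The factors depend neither on the prior nor on $f_0$ or $n$.
\item If the original prior has small ball rate $\eps_n\ge(\log n)^3/n$ at $f_0$, then the intervals have average length of order $\eps_n$ and the balls have radius of order $\eps_n+n^{-1/(2p)}$.
\item The term $n^{-1/(2p)}$ cannot be avoided by any honest method.
\end{itemize}
Honest adaptation to all smoothness indices is thus possible for bands with average coverage, and it is possible in $L^p$ exactly when $p\le1/2$. In the $L^1$-loss of \cite{RSH1} it is possible exactly for $\beta\le1$. To our knowledge, no honest adaptive confidence sets for the boundary function were known before, Bayesian or not.

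The reason is that bias can be observed in this model. For a fixed function $g$, the residuals $Y_i-g(X_i)$ form a Poisson process on the line with intensity
\[
y\mapsto n\,\big|\{x:f_0(x)-g(x)\le y\}\big|.
\]
They reveal the distribution of the error of $g$, however rough that error is. The likelihood of $g$ ignores this information, since it only asks whether all points lie above the graph. The nugget makes the posterior respond to it. Two things then have to be proved. The response must survive the fact that $g$ is fitted to the same data, and the nugget must not grow larger than necessary.

Several ingredients have antecedents. Building confidence sets from an estimate of the loss goes back to \cite{Li,RvdV}. Counting points below a curve underlies the estimators of functionals in \cite{RSelk,RW}. Rei\ss\ and Wahl \cite{RW} found the testing rate $n^{-(\beta+1/(2p))/(\beta+1)}$ for $p\ge1$, and our bound $n^{-1/(2p)}$ uses their Bernoulli construction. Nuggets and model discrepancy terms are familiar from spatial statistics and computer experiments \cite{KOH}, and our prior for the nugget distribution is a reflected neutral-to-the-right prior \cite{Doksum}. Coverage on average over $x$ was proposed in \cite{Wahba}. Honest adaptation to all smoothness indices is known for Wasserstein losses in low dimension \cite{DR}, which behave like norms of negative smoothness. The losses used here involve no smoothing.

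The results have limits. They use that $n$ and a bound on $f_0$ are known, the modified prior depends on $n$, and the constants are not optimised. They concern the function itself and do not give intervals for $\int f$ at the faster rate of \cite{RSelk}.

Section \ref{sec.general} introduces the prior and states the general results. Section \ref{sec.examples} applies them to Gaussian process and wavelet priors. Section \ref{sec.plain} examines what remains true without a nugget. All proofs are in the appendix.

{\it Notation.} Let $\mF$ be the set of measurable functions from $[0,1]$ to $[0,1]$, and let $\mC^\beta(R)$ be the H\"older ball of smoothness $\beta$ and radius $R$. We write $P_f$ and $E_f$ for the law of $N$ and its expectation, and $|A|$ for the Lebesgue measure of a subset of $[0,1]$. For $0<p\le1$, $\|f\|_p^p=\int|f|^p$ satisfies the triangle inequality. An $L^1$-function is identified with the upper limit of its dyadic averages, so that evaluation is jointly measurable and inequalities that hold almost everywhere hold everywhere. The letter $C$ denotes numerical constants and $C_p$ constants depending only on $p$. Their values may change from line to line. Throughout, $n$ is an integer larger than a numerical constant.

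\section{General results on credible sets}\label{sec.general}

\subsection{Prior and Bayes formula}

Call a function $f$ \emph{feasible} if $f(X_i)\le Y_i$ for all $i$. By Lemma 2.2 of \cite{RSH1}, the posterior of a prior $\Pi$ is
\begin{equation}\label{eq.bayes}
\Pi(B|N)=\frac{\int_Be^{n\int f}\one(f\text{ feasible})\,d\Pi(f)}{\int e^{n\int f}\one(f\text{ feasible})\,d\Pi(f)},
\end{equation}
provided the denominator is positive. Set
\[
\tau_n=\frac{(\log n)^3}{n},\qquad \mT=\{1,\tfrac12,\tfrac14,\dots\}\cap[\tau_n,1],\qquad \kappa=\frac1{400}.
\]
A bracket of size $\delta$ is a set $[\ell,u]=\{g:\ell\le g\le u\}$ with $\ell,u\in\mF$ and $\int(u-\ell)\le\delta$. A family $(\Pi_\sigma)_{\sigma\in\mT}$ of priors on $\mF$ is \emph{graded} if $\Pi_1$ is the point mass at the zero function and each $\Pi_\sigma$ is concentrated on a union $\Theta_\sigma$ of at most $e^{\kappa n\sigma}$ brackets of size $\kappa\sigma$. One may think of $\Pi_\sigma$ as a given prior restricted to a sieve of resolution $\sigma$. Lemma \ref{lem.graded} below produces such a family from any prior.

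Given a graded family, the prior $\Pi$ is defined in three steps.
\begin{enumerate}
\item Draw $\sigma$ uniformly from $\mT$ and then draw $g$ from $\Pi_\sigma$.
\item For $t\in\mT$ put $v_t=1$ if $t<\sigma$ and $v_\sigma=1/2$. For $t>\sigma$ draw the $v_t$ independently and uniformly from $[1/2,1]$. Define the distribution function
\[
G(y)=\one(y\ge0)\prod_{t\in\mT,\ t>y}v_t .
\]
\item Divide $[0,1]$ into $m=n^4$ intervals $I_k$ of equal length, draw $\xi_1,\dots,\xi_m$ independently from $G$, and set $f=g+\sum_k\xi_k\one_{I_k}$.
\end{enumerate}
The nugget takes values in $\{0\}\cup\mT$ and is at least $\sigma$ with probability at least $1/2$. Since $\Pi(f=0)>0$, the posterior is well defined under every $f_0\in\mF$. We write $\theta=(\sigma,g,v)$, and $\P_G,\E_G$ refer to a variable $\xi$ with distribution function $G$.

Integrating out the nugget gives, up to a negligible error, the likelihood of a Poisson process with intensity $nG(y-g(x))$. With a normalisation that is convenient under $P_{f_0}$, this likelihood is
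\[
\mL(\theta)=\exp\Big(n\int(g-f_0)+n\E_G\xi\Big)\prod_iG\big(Y_i-g(X_i)\big).
\]
Let $\bPi$ be the probability measure with density proportional to $\mL$ with respect to the prior of $\theta$, and write $\bPi[\,\cdot\,]$ for its expectation. It does not depend on $f_0$ and charges only feasible $g$.

\begin{lem}\label{lem.coupling}
Let $f_0\in\mF$. The following holds with $P_{f_0}$-probability at least $1-Cn^{-2}$. Let $\bar f=g+\sum_k\xi_k\one_{I_k}$, where $\theta\sim\bPi$ and the $\xi_k$ are i.i.d.\ from $G$ given $\theta$. There are a set $O$ with $|O|\le4n^{-3}$ and a coupling of $\bar f$ with $f\sim\Pi(\cdot|N)$ such that, for each $x\notin O$, the probability of $f(x)\ne\bar f(x)$ is at most $Cn^{-2}$.
\end{lem}

\subsection{Main results}

The first theorem gives coverage. Its only assumption on the truth is $f_0\in\mF$.

\begin{thm}\label{thm.cov}
Let $(\Pi_\sigma)$ be any graded family and let $f_0\in\mF$.

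(i) Let $0<p\le1$, $0<\alpha<1$ and $L=(C_p/\alpha)^{1/p}$. With $P_{f_0}$-probability at least $1-\alpha-1/n$, simultaneously for all $h\in L^1$ and $\rho\ge0$,
\[
\Pi\big(\|f-h\|_p\le\rho\,\big|\,N\big)\ge\tfrac12\quad\Longrightarrow\quad\|f_0-h\|_p\le L\rho .
\]

(ii) With $P_{f_0}$-probability at least $1-1/n$, simultaneously for all $\gamma\ge1/n$, all $L\ge1$ and all measurable real functions $h$ and $w\ge0$, the bound
\[
\int_0^1\Pi\big(|f(x)-h(x)|>w(x)\,\big|\,N\big)\,dx\le\gamma
\]
implies
\[
\big|\{x:|f_0(x)-h(x)|>Lw(x)\}\big|\le C\big(\gamma^{1/2}+L^{-1/2}\big).
\]
\end{thm}

Since the statements are simultaneous, centres, radii and widths may depend on the data in any way. Part (ii) applies in particular to pointwise credible intervals $h(x)\pm w(x)$ of level $1-\gamma$.

The size of the credible sets is determined by a one-sided small ball condition of the kind introduced in \cite{RSH1}. Define
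\[
\eps_n(f_0)=\min\Big\{\sigma\in\mT:\ \Pi_\sigma\big(g\le f_0,\ \|f_0-g\|_1\le\sigma\big)\ge e^{-n\sigma}\Big\}.
\]
The value $\sigma=1$ always qualifies. Fix $\gamma\in[1/n,1/2]$. Let $\hat a(x)$, $\hat f(x)$ and $\hat b(x)$ be the posterior quantiles of $f(x)$ of orders $\gamma/2$, $1/2$ and $1-\gamma/2$. Let $\hat\rho_p$ be the smallest radius for which the $L^p$-ball around $\hat f$ has posterior mass at least $1-\gamma$.

\begin{thm}\label{thm.size}
For every graded family, every $f_0\in\mF$ and $0<p\le1$,
\begin{align}
E_{f_0}\Big[\int\|f-f_0\|_p^p\,d\Pi(f|N)\Big]&\le C_p\big(\eps_n(f_0)^p+n^{-1/2}\big),\label{eq.size1}\\
E_{f_0}\big[\hat\rho_p^{\,p}\big]&\le C_p\gamma^{-1}\big(\eps_n(f_0)^p+n^{-1/2}\big),\label{eq.size2}\\
E_{f_0}\Big[\int_0^1(\hat b-\hat a)\Big]&\le C\gamma^{-2}\eps_n(f_0).\label{eq.size3}
\end{align}
\end{thm}

The radius is therefore of order $\eps_n(f_0)+n^{-1/(2p)}$. For $p\le1/2$ the second term is at most $1/n$ and can be dropped. For $p>1/2$ it is the price of honesty, as the first part of the next result shows. The second part is a version of the usual minimax bound that applies to all the losses considered here.

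\begin{thm}\label{thm.lb}
(i) Let $0<p\le1$, and let $\hat h,\hat\rho$ be statistics with $P_f(\|f-\hat h\|_p\le\hat\rho)\ge0.9$ for all $f\in\mF$. Then, for every $f_0\in\mF$ with $f_0\le1/2$,
\[
P_{f_0}\big(\hat\rho\ge48^{-1/p}n^{-1/(2p)}\big)\ge\tfrac12 .
\]

(ii) For all $\beta,R>0$ there is $c>0$ such that, as $n\to\infty$,
\[
\inf_{\hat h}\ \sup_{f\in\mF\cap\mC^\beta(R)}P_f\Big(\big|\{x:|\hat h(x)-f(x)|\ge cn^{-\beta/(\beta+1)}\}\big|\ge\tfrac1{40}\Big)\to1 .
\]
\end{thm}

We now describe the three intermediate results behind Theorems \ref{thm.cov} and \ref{thm.size}. For $g\in\mF$ and $t\in\mT$ let
\[
N_t(g)=\#\{i:Y_i<g(X_i)+t\},\qquad D_t(g)=t-\frac{N_t(g)}n .
\]
For feasible $g$, the statistic $D_t(g)$ measures how many points are missing from the strip of height $t$ above the graph. We compare it with
\[
d_t(g)=\int\min(|f_0-g|,t)\qquad\text{and}\qquad\Delta=\|f_0-g\|_1+\sigma .
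\]
Put $Z_t=|D_t(f_0)|$, so that $E_{f_0}Z_t^2=t/n$.

\begin{prop}\label{prop.counts}
With $P_{f_0}$-probability at least $1-n^{-2}$, for all $\sigma\le t$ in $\mT$ and all feasible $g\in\Theta_\sigma$,
\[
\tfrac12d_t(g)-9\sigma-Z_t\ \le\ D_t(g)\ \le\ 3\Delta+Z_t .
\]
On the same event, $Z_t\le2\sqrt{\sigma t}$ for all $\sigma\le t$ in $\mT$.
\end{prop}

A direct union bound over the sieve would give an error of order $\sqrt{\sigma t}$. This would lead to $L^1$-balls of radius $\eps_n^{1/2}$. In the proposition, the fluctuation $Z_t$ is common to all $g$, and the complexity of the sieve costs only a multiple of $\sigma$.

The second result says that the posterior matches the truncated mean of the nugget,
\[
W_t=\E_G\min(\xi,t)=\int_0^t(1-G),
\]
to the observed deficit. For $t>\sigma$ we have $W_t=t-A_tv_t$, where $A_t\in(0,t]$ does not depend on $v_t$. Let $\bPi_t$ be the conditional distribution under $\bPi$ given all components of $\theta$ other than $v_t$.

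\begin{prop}\label{prop.gamma}
Let $t>\sigma$ and $0<\eta<1$. Under $\bPi_t$, the variable $W_t$ has a density proportional to $s\mapsto(t-s)^{N_t(g)}e^{ns}$ on $[t-A_t,\,t-A_t/2]$. Moreover:

(i) With $b_t=\min(D_t(g),t/2)_+$, we have $\bPi_t(W_t\le\eta b_t)\le\eta$.

(ii) If $D_1(g)\ge-a/\sqrt n$ for some $a\ge1$, then $\bPi_1\big(W_1\le\eta/(4a\sqrt n)\big)\le e\eta$.

(iii) The overshoot $U_t=\big(W_t-\max(t-A_t,D_t(g))\big)_+$ satisfies $\bPi_t[U_t]\le\sqrt{t/n}$.
\end{prop}

Parts (i) and (ii) yield coverage. They hold conditionally on $(\sigma,g)$, which is why coverage does not depend on where the posterior of $g$ lies. For the size we also need to locate $\sigma$ and $g$.

\begin{prop}\label{prop.loc}
Let $\eps=\eps_n(f_0)$. With $P_{f_0}$-probability at least $1-2n^{-2}$, we have $\bPi(\Delta>1200\,\eps)\le e^{-n\eps}$.
\end{prop}

The proofs of Theorems \ref{thm.cov} and \ref{thm.size} use no structure of $[0,1]$ beyond its measure. They apply unchanged to boundaries over $[0,1]^d$, with cells $I_k$ of equal volume.

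\section{Gaussian process and wavelet priors}\label{sec.examples}

Every prior gives rise to a graded family that retains its small ball rates at all truths simultaneously.

\begin{lem}\label{lem.graded}
For every prior $\Pi_0$ on $L^1[0,1]$ there is a graded family, depending only on $\Pi_0$ and $n$, such that for all $f_0\in\mF$ and $\eps\ge\tau_n$,
\[
\Pi_0\big(\|g-f_0\|_\infty\le\eps\big)\ge e^{-n\eps}\quad\Longrightarrow\quad\eps_n(f_0)\le16\eps/\kappa .
\]
\end{lem}

The rates for Gaussian and wavelet priors in \cite{RSH1} are all derived from small ball bounds of this form. Each of them therefore carries over to honest credible sets, up to the terms $\tau_n$ and $n^{-1/(2p)}$.

\begin{exam}\rm\mbox{}
\begin{enumerate}
\item Gaussian processes. Let $X$ be a centred Gaussian process with continuous paths and reproducing kernel Hilbert space $\mathbb H$. Suppose that $\eps\ge\tau_n$ satisfies
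\[
\inf_{h:\|h-f_0\|_\infty\le\eps}\|h\|_{\mathbb H}^2-\log\P(\|X\|_\infty\le\eps)\le n\eps .
\]
Then $\P(\|X-f_0\|_\infty\le2\eps)\ge e^{-n\eps}$ by \cite{vdVvZ}, see Theorem B.1 of \cite{RSH1}. Hence $\eps_n(f_0)\le C\eps$. For Brownian motion with a standard normal starting value and $f_0\in\mF\cap\mC^\beta(R)$, Example 3.2 of \cite{RSH1} gives the order $n^{-1/3}$ if $\beta\ge1/2$ and $n^{-\beta/(2-\beta)}$ otherwise. Coverage holds in both cases, even though the prior oversmooths in the second.
\item Monotone boundaries. The increasing functions in $\mF$ can be covered by $e^{C/\delta}$ brackets of size $\delta$, see Theorem 2.7.5 of \cite{vdVW}. For $Cn^{-1/2}\le\sigma<1$, let $\Pi_\sigma$ be uniform on the lower ends of such brackets with $\delta=\kappa\sigma$. For the other $\sigma$ take the point mass at zero. Then $\eps_n(f_0)\le Cn^{-1/2}$ for increasing $f_0$, and the credible sets remain honest when monotonicity fails.
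\end{enumerate}
\end{exam}

For full adaptation we use a hierarchical wavelet prior. Draw $s\in\{1,2,\dots\}$ with probabilities $2^{-s}$, and let $(\psi_{jk})$ be an $s$-regular boundary corrected wavelet basis \cite{CDV}, with the scaling functions placed at level $j=0$. Independently draw standard exponential variables $a,b$ and uniform variables $\eta_{jk}$ on $[-1,1]$. Let $\Pi_0$ be the law of
\begin{equation}\label{eq.wav}
g=b\sum_{j,k}2^{-j(a+1/2)}\eta_{jk}\psi_{jk}.
\end{equation}

\begin{thm}\label{thm.adapt}
Let $\Pi$ be built from \eqref{eq.wav} through Lemma \ref{lem.graded}. Its credible sets have the coverage stated in Theorem \ref{thm.cov} for all $f_0\in\mF$. For all $\beta,R>0$, $0<p\le1$ and $0<\gamma\le1/2$, there is a constant $M$ such that for all $n\ge1/\gamma$ and $f_0\in\mF\cap\mC^\beta(R)$,
\[
E_{f_0}\Big[\int_0^1(\hat b-\hat a)\Big]\le Mn^{-\frac\beta{\beta+1}},\qquad
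E_{f_0}\big[\hat\rho_p^{\,p}\big]^{1/p}\le M\Big(n^{-\frac\beta{\beta+1}}+n^{-\frac1{2p}}\Big).
\]
\end{thm}

There are no logarithmic factors, and both bounds are of optimal order. By Theorem \ref{thm.lb}(ii), neither an honest ball nor a band that misses a set of measure at most $1/80$ can be of smaller order than $n^{-\beta/(\beta+1)}$ uniformly over the H\"older ball. By Theorem \ref{thm.lb}(i), the second term in the radius is needed as well. Comparing the two terms gives a complete answer for $0<p\le1$: \emph{an $L^p$-ball that is honest over $\mF$ can attain the minimax rate for smoothness $\beta$ if and only if $\beta(2p-1)\le1$.} One posterior does so for all these pairs $(\beta,p)$ at once.

\section{Priors without a nugget}\label{sec.plain}

The nugget moves the boundary upwards only. This reflects an asymmetry of the model. As soon as a prior contains a random shift, its posterior cannot place the boundary too high with great confidence, whatever the truth.

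\begin{thm}\label{thm.identity}
Let $\Pi$ be the law of $g+\zeta$, where $g$ is any random function with bounded paths and $\zeta$ is an independent constant with density $\frac12e^{-|\zeta|}$. For every bounded measurable $f_0$,
\[
\bigg|\,E_{f_0}\Big[\int_0^1-\log\Pi\big(f(x)\le f_0(x)\,\big|\,N\big)\,dx\Big]-1\bigg|\le\frac1n .
\]
Consequently, the expected measure of the set on which the posterior $\gamma$-quantile of $f(x)$ exceeds $f_0(x)$ is at most $(1+1/n)/\log(1/\gamma)$.
\end{thm}

If the posterior were exactly calibrated, the probability inside the logarithm would be uniformly distributed, and the expectation would equal one. The theorem says that this moment is correct without any condition on entropy or prior mass.

In the other direction there is no such protection. The next result shows that a prior supported on a sieve can be confidently wrong on almost the whole interval. Some rough component is thus necessary for Theorem \ref{thm.cov}.

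\begin{prop}\label{prop.fail}
Let $\Theta$ be a union of at most $e^{n\eps}$ brackets of size $\eps$, and let $0<\eta<1$. There is $f_0\in\mF$ with $|\{f_0=1\}|=1-\eta$ such that, with $P_{f_0}$-probability at least $1-e^{-n\eps}$, every feasible $f\in\Theta$ satisfies $\|f\|_1\le5\eps/\eta$.
\end{prop}

\appendix

\section{Proofs for Section \ref{sec.general}}

The set $\mT$ has $\#\mT\le2\log n$ elements, so $\#\mT\cdot\log n=o(n\tau_n)$. If $X$ is Poisson with mean $\mu$ and $x>0$, then the exponential Markov inequality and Bernstein's inequality give
\begin{equation}\label{eq.pois}
\begin{gathered}
\P(X>2\mu+2x)\le e^{-x},\qquad\P(X<\mu/2-x)\le e^{-x},\\
\P(|X-\mu|>2\sqrt{\mu x})\le2e^{-x}\quad\text{if }x\le\mu .
\end{gathered}
\end{equation}
For $0<p\le1$ put
\[
S_p=\sum_{t\in\mT}t^{p-1}Z_t,\qquad\bar S_p=n^{-1/2}\sum_{t\in\mT}t^{p-1/2}.
\]
Minkowski's inequality gives the first of the following bounds. The second follows by summing the series separately for $p<1/2$, $p=1/2$ and $p>1/2$:
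\begin{equation}\label{eq.S}
E_{f_0}S_p^2\le\bar S_p^2,\qquad\bar S_p\le C_p\big(\tau_n^p+n^{-1/2}\big).
\end{equation}

The constraint $v_t\ge1/2$ prevents the nugget from acting as a mere shift.

\begin{lem}\label{lem.shape}
For each $\theta$ there is $q\in\mT$ with $q\ge\sigma$ such that $G(q)>1/2$ and $1/4<G\le1/2$ on $[q/2,q)$. For all $a\in\R$ and $0<p\le1$,
\[
|a|^p+\E_G\xi^p\le37\,\E_G|\xi-a|^p\qquad\text{and}\qquad\E_G\xi^p\ge\sigma^p/2 .
\]
\end{lem}

\begin{proof}
Let $q$ be the smallest $t\in\mT$ with $G(t)>1/2$. Since $G\le1/2$ below $\sigma$, we have $q\ge\sigma$ and $\E_G\xi^p\ge\sigma^p/2$. On $[q/2,q)$ the function $G$ is constant and equals $v_qG(q)>1/4$. This value is at most $1/2$, by minimality if $q>\sigma$ and because $v_\sigma=1/2$ otherwise.

Put $\mu=\E_G|\xi-a|^p$. Both events $\{\xi\le q/2\}$ and $\{\xi\ge q\}$ have probability more than $1/4$, and on one of them $|\xi-a|\ge q/4$. Thus $\mu\ge q^p/16$. On $\{\xi\le q\}$, which has probability more than $1/2$, we have $|a|^p\le|\xi-a|^p+q^p$. Hence $|a|^p\le2\mu+q^p\le18\mu$, and $\E_G\xi^p\le|a|^p+\mu\le19\mu$.
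\end{proof}

\begin{proof}[Proof of Lemma \ref{lem.coupling}]
Since $f\le2$ under the prior, only points with $Y_i<2$ matter. Their number is Poisson with mean at most $2n$. With probability at least $1-Cn^{-2}$ there are at most $4n$ of them and no two lie over the same $I_k$. Let $O$ consist of the intervals carrying such a point, together with the endpoints of all intervals.

Given $\theta$, integrate the likelihood in \eqref{eq.bayes} over the $\xi_k$. The result is $e^{n\int g}$ times one factor for each interval. An interval without a point contributes $\E_Ge^{n\xi/m}$, whose logarithm differs from $n\E_G\xi/m$ by at most $n^2/m^2$. An interval carrying $(X_i,Y_i)$ contributes
\[
\E_G\big[e^{n\xi/m}\one(\xi\le Y_i-g(X_i))\big],
\]
which equals $G(Y_i-g(X_i))e^{n\E_G\xi/m}$ up to a factor in $[e^{-n/m},e^{n/m}]$. The product is therefore $e^{n\int f_0}\mL(\theta)$ up to a factor whose logarithm is at most $5n^2/m=5n^{-2}$ in absolute value. So the posterior of $\theta$ is within total variation distance $Cn^{-2}$ of $\bPi$.

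Given $\theta$ and $N$, the $\xi_k$ are independent. On an interval without a point, the law of $\xi_k$ has density at least $e^{-n/m}$ with respect to $G$, and so is within distance $n/m$ of $G$. Couple first $\theta$ and then each $\xi_k$ maximally.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop.counts}]
Fix $\sigma\le t$. For $h\in\mF$ consider the sets
\begin{align*}
B^+(h)&=\{(x,y):f_0(x)+t\le y<h(x)+t\},\\
B^-(h)&=\{(x,y):\max(f_0(x),h(x)+t)\le y<f_0(x)+t\}.
\end{align*}
They lie above the graph of $f_0$ and have areas $\int(h-f_0)_+$ and $\int\min((f_0-h)_+,t)$. Almost surely,
\[
N_t(h)=N_t(f_0)+N(B^+(h))-N(B^-(h)).
\]
For each bracket $[\ell,u]$ of $\Theta_\sigma$ we require that
\begin{align*}
&\ell\text{ is not feasible if }\textstyle\int(\ell-f_0)_+>\sigma,\\
&N(B^+(u))\le2n\textstyle\int(u-f_0)_++2n\sigma,\\
&N(B^-(u))\ge\tfrac n2\textstyle\int\min((f_0-u)_+,t)-n\sigma,\\
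&N(B^-(\ell))\le2n\|f_0-\ell\|_1+2n\sigma,
\end{align*}
and we also require $Z_t\le2\sqrt{\sigma t}$. The function $\ell$ is feasible with probability $\exp(-n\int(\ell-f_0)_+)$. By this and \eqref{eq.pois} with $x=n\sigma$, each requirement fails with probability at most $2e^{-n\sigma}$. The total failure probability is at most $6(\#\mT)^2e^{-(1-\kappa)n\tau_n}\le n^{-2}$.

Now let $g\in[\ell,u]$ be feasible. Then $\ell$ is feasible, so $\int(g-f_0)_+\le\int(u-f_0)_+\le2\sigma$. Therefore $\int\min((f_0-u)_+,t)\ge d_t(g)-(2+\kappa)\sigma$, and
\[
N_t(g)\le N_t(u)\le N_t(f_0)-\tfrac n2d_t(g)+9n\sigma .
\]
In the other direction,
\[
N_t(g)\ge N_t(\ell)\ge N_t(f_0)-2n\big(\|f_0-g\|_1+\kappa\sigma\big)-2n\sigma\ge N_t(f_0)-3n\Delta.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop.gamma}]
The parameter $v_t$ enters $G(y)$ as a factor for $y<t$ and does not enter for $y\ge t$. As a function of $v_t$, the likelihood is thus proportional to $v_t^{N_t(g)}e^{nW_t}$. Since $v_t$ is uniform on $[1/2,1]$ a priori, the formula for the density $\pi$ of $W_t$ follows. The support of $\pi$ is contained in $[0,t)$ and has its right endpoint at or beyond $t/2$. On the support,
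\begin{equation}\label{eq.logder}
(\log\pi)'(s)=\frac{n(D_t(g)-s)}{t-s}.
\end{equation}

(i) If $b_t=0$ the claim holds because $W_t>0$. Otherwise $\pi$ is nondecreasing on $[0,b_t]$, so $\int_0^{\eta b_t}\pi\le\eta\int_0^{b_t}\pi\le\eta$.

(ii) Let $b=1/(4a\sqrt n)$. For $s\le b$ the right-hand side of \eqref{eq.logder} is at least $-2n(a/\sqrt n+b)\ge-1/b$. So $e^{s/b}\pi(s)$ is nondecreasing on $[0,b]$, and
\[
\int_0^{\eta b}\pi(s)\,ds\le\eta\int_0^be^{s/b}\pi(s)\,ds\le e\eta .
\]

(iii) Let $s_*=\max(t-A_t,D_t(g))$. For $s\ge s_*$ the right-hand side of \eqref{eq.logder} is at most $-n(s-s_*)/t$. Given $U_t>0$, the density of $U_t$ is therefore $e^{-ns^2/(2t)}$ times a nonincreasing function. Hence $U_t$ is stochastically smaller than the absolute value of a centred normal variable with variance $t/n$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop.loc}]
We bound the denominator and the numerator of $\bPi$ separately.

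{\it Denominator.} Consider the $\theta$ with $\sigma=\eps$, $g\le f_0$, $\|f_0-g\|_1\le\eps$ and $v_t\ge1-1/n$ for all $t>\sigma$. Their prior mass is at least $(\#\mT)^{-1}e^{-n\eps}n^{-\#\mT}\ge e^{-2n\eps}$. On the event of Proposition \ref{prop.counts} we have $N_t(f_0)\le3nt$ for all $t\in\mT$. For these $\theta$, monotonicity of $G$ then gives
\[
\mL(\theta)\ge e^{-n\eps}\prod_{t\in\mT}v_t^{N_t(f_0)}\ge e^{-n\eps}2^{-3n\eps}(1-1/n)^{3n\#\mT}\ge e^{-4n\eps}.
\]
The denominator is thus at least $e^{-6n\eps}$.

{\it A single parameter.} The generating functional of the Poisson process gives $E_{f_0}\mL(\theta)^{1/2}=e^{-nH^2/2}$, where
\[
H^2=\int_0^1\!\!\int_\R\Big(\one(y\ge r(x))-\sqrt{G(y)}\Big)^2dy\,dx,\qquad r=f_0-g .
\]
Take $q$ from Lemma \ref{lem.shape}. On $[q/2,q)$ the integrand is at least $1/12$, whatever the value of $r(x)$. It equals $1$ on $[r(x),0)$ if $r(x)<0$, and it exceeds $1/2$ on $[q,r(x))$ if $r(x)>q$. The inner integral is thus at least
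\[
\frac q{24}+\frac{(|r(x)|-q)_+}2\ge\frac{|r(x)|+q}{48}.
\]
As $q\ge\sigma$, we obtain, for any $g\in\mF$,
\begin{equation}\label{eq.aff}
E_{f_0}\mL(\theta)^{1/2}\le e^{-n\Delta/96}.
\end{equation}

{\it Numerator.} We sum square roots over a finite set, as in \cite{WLP}. Given $\theta$ with $g$ in the bracket $[\ell,u]$ of $\Theta_\sigma$, round each $v_t$ up to the grid $\{1/2+k/(2n):0\le k\le n\}$, and call the result $v'$. Put $\theta'=(\sigma,\ell,v')$. The corresponding distribution function satisfies $0\le G'-G\le\#\mT/n$. Therefore
\[
\mL(\theta)\le e^{\kappa n\sigma+\#\mT}\mL(\theta').
\]
If $\Delta>1200\,\eps$, then $\Delta'=\|f_0-\ell\|_1+\sigma\ge(1-\kappa)\Delta\ge1152\,\eps$. Also $\Delta'\ge\sigma$, so \eqref{eq.aff} gives
\[
E_{f_0}\mL(\theta')^{1/2}\le e^{-n\sigma/192-6n\eps}.
\]
For each $\sigma$ there are at most $e^{\kappa n\sigma}(n+1)^{\#\mT}$ values of $\theta'$. Let $J$ be the prior integral of $\mL$ over $\{\Delta>1200\,\eps\}$. Since $3\kappa/2<1/192$,
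\[
E_{f_0}J^{1/2}\le\sum_{\sigma\in\mT}(n+1)^{\#\mT}e^{\#\mT}e^{3\kappa n\sigma/2-n\sigma/192-6n\eps}\le e^{-5n\eps}.
\]
By Markov's inequality, $J\le e^{-7n\eps}$ outside an event of probability at most $e^{-n\eps}\le n^{-2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.cov}]
We work on the events of Lemma \ref{lem.coupling} and Proposition \ref{prop.counts}, whose intersection has probability at least $1-1/n$. Since $d_t(g)\le t$, the latter proposition gives, for $\bPi$-almost all $\theta$ and all $t>\sigma$,
\begin{equation}\label{eq.db}
d_t(g)\le2b_t+18\sigma+2Z_t .
\end{equation}

{\it (i).} Let $z=(2/\alpha)^{1/2}$. By \eqref{eq.S} and Markov's inequality we may assume that $S_p\le z\bar S_p$ and $Z_1\le z/\sqrt n$, at a cost of $\alpha$ in probability. We first show that
\begin{equation}\label{eq.key}
\bPi\big(\|f_0-g\|_p^p\le C_pz^2\,\E_G\xi^p\big)\ge3/4 .
\end{equation}

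Put $c_t=t^{p-1}$ if $p<1$, and $c_t=\one(t=1)$ if $p=1$. For $0\le a\le1$,
\begin{equation}\label{eq.dyadic}
a^p\le\sigma^p+2\sum_{t>\sigma}c_t\min(a,t),\qquad\sum_{t\in\mT}c_t\min(a,t)\le C_pa^p .
\end{equation}
This is clear for $p=1$. For $p<1$ and $a>\sigma$, the first bound follows from the single term with $a\le t<2a$. The second follows by summing geometric series over $t\le a$ and $t>a$. Combining \eqref{eq.db} and \eqref{eq.dyadic},
\begin{equation}\label{eq.three}
\|f_0-g\|_p^p\le4\sum_{t>\sigma}c_tb_t+C_pz\big(\sigma^p+n^{-1/2}\big).
\end{equation}

Condition on $(\sigma,g)$, which fixes the $b_t$, and take $\eta=1/20$. By Proposition \ref{prop.gamma}(i), the mean of $\sum_{t>\sigma}c_tb_t\one(W_t\le\eta b_t)$ is at most $\eta\sum_{t>\sigma}c_tb_t$. With probability at least $1-2\eta$ this sum is therefore at most half of $\sum_{t>\sigma}c_tb_t$. In that case, by \eqref{eq.dyadic},
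\[
\sum_{t>\sigma}c_tb_t\le\frac2\eta\sum_{t>\sigma}c_tW_t\le C_p\,\E_G\xi^p .
\]
Next, $\sigma^p\le2\E_G\xi^p$ by Lemma \ref{lem.shape}. If $\sigma\ge n^{-1/2}$, this also bounds the term $n^{-1/2}$ in \eqref{eq.three}. If $\sigma<n^{-1/2}$, then $D_1(g)\ge-9\sigma-Z_1\ge-10z/\sqrt n$. Proposition \ref{prop.gamma}(ii) then shows that
\[
n^{-1/2}\le(40z/\eta)\,W_1\le(40z/\eta)\,\E_G\xi^p
\]
with probability at least $1-e\eta$. Since $(2+e)\eta<1/4$, this proves \eqref{eq.key}.

Now fix $h$ and let $Q(\theta)=\int\E_G|g(x)+\xi-h(x)|^p\,dx$. Lemma \ref{lem.shape} gives
\[
37\,Q(\theta)\ge\|g-h\|_p^p+\E_G\xi^p\ge\tau_n/2 .
\]
In particular $Q(\theta)\ge2/n$. On the event in \eqref{eq.key}, the triangle inequality yields $\|f_0-h\|_p^p\le C_pz^2Q(\theta)$.

Given $\theta$, the variable $\|\bar f-h\|_p^p$ has mean $Q(\theta)$. It is a sum of $m$ independent terms, each varying in an interval of length $1/m$, so its variance is at most $1/m$. In the coupling of Lemma \ref{lem.coupling}, the mean of $\|f-\bar f\|_p^p$ is at most $Cn^{-2}$. By the inequalities of Chebyshev and Markov,
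\[
\|f-h\|_p^p\ge Q(\theta)-1/n\ge Q(\theta)/2
\]
with probability at least $1-C/n$. Altogether,
\[
\Pi\big(\|f_0-h\|_p^p\le C_pz^2\|f-h\|_p^p\,\big|\,N\big)>1/2 .
\]
This set of functions $f$ meets every set of posterior mass at least $1/2$, which proves (i).

{\it (ii).} We may assume $\gamma<2^{-10}$ and $L\ge12$, since otherwise the bound is trivial for $C\ge32$. Put
\[
\gamma_x(\theta)=\P_G\big(|g(x)+\xi-h(x)|>w(x)\big).
\]
By Lemma \ref{lem.coupling}, $\bPi[\int\gamma_x\,dx]\le2\gamma$. Hence the set $\mathcal G=\{\theta:\int\gamma_x\,dx\le8\gamma\}$ has $\bPi$-mass at least $3/4$.

Suppose that $\gamma_x(\theta)<1/4$, and take $q$ from Lemma \ref{lem.shape}. Then the interval with centre $h(x)-g(x)$ and half-length $w(x)$ contains a point of $[0,q/2]$ and a point of $[q,1]$. It follows that
\begin{equation}\label{eq.local}
\sigma\le q\le4w(x),\qquad|g(x)-h(x)|\le3w(x),\qquad\P_G\big(\xi>4w(x)\big)\le\gamma_x(\theta).
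\end{equation}
Choose $w_\circ$ with $|\{w<w_\circ\}|\le\sqrt\gamma\le|\{w\le w_\circ\}|$. For each $\theta\in\mathcal G$ there is an $x$ with $w(x)\le w_\circ$ and $\gamma_x(\theta)\le8\sqrt\gamma<1/4$. By \eqref{eq.local}, every $\theta\in\mathcal G$ thus satisfies
\begin{equation}\label{eq.wcirc}
\sigma\le4w_\circ,\qquad\P_G(\xi>4w_\circ)\le8\sqrt\gamma .
\end{equation}

Let $T=(L-3)w_\circ$. We claim that some $\theta\in\mathcal G$ satisfies
\begin{equation}\label{eq.claim}
\big|\{|f_0-g|>T\}\big|\le C\big(\gamma^{1/2}+L^{-1/2}\big).
\end{equation}
If $T\ge1$ the set is empty. Otherwise let $t$ be the dyadic number with $T/2<t\le T$. It does not depend on $\theta$. By \eqref{eq.wcirc} we have $t>\sigma$ for all $\theta\in\mathcal G$, and in particular $t\in\mT$. By Proposition \ref{prop.gamma}(i), the set $\{\sigma<t,\ W_t\le b_t/2\}$ has $\bPi$-mass at most $1/2$. So there is $\theta\in\mathcal G$ for which \eqref{eq.db} holds and $b_t<2W_t$. For this $\theta$,
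\[
d_t(g)\le4W_t+18\sigma+4\sqrt{\sigma t}\le4\big(4w_\circ+8\sqrt\gamma\,t\big)+72w_\circ+8\sqrt{w_\circ t}.
\]
Since $|\{|f_0-g|>T\}|\le d_t(g)/t$ and $w_\circ/t\le2/(L-3)$, the claim follows.

Fix $\theta\in\mathcal G$ satisfying \eqref{eq.claim}. Remove from $[0,1]$ the set in \eqref{eq.claim}, the set $\{w<w_\circ\}$, and the set $\{x:\gamma_x(\theta)\ge1/4\}$, which has measure at most $32\gamma$. For the remaining $x$, \eqref{eq.local} gives $|f_0(x)-h(x)|\le T+3w(x)\le Lw(x)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.size}]
Write $\eps=\eps_n(f_0)$. We work on the intersection of the events of Lemma \ref{lem.coupling} and Propositions \ref{prop.counts} and \ref{prop.loc}. Its complement has probability at most $Cn^{-2}$ and can be ignored, because $0\le f\le2$. Since $\Delta\le2$, Proposition \ref{prop.loc} gives $\bPi[\Delta]\le C\eps$.

Call a level $t>\sigma$ \emph{active} if $D_t(g)\ge t-A_t$. At an active level,
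\[
W_t\le D_t(g)+U_t\le3\Delta+Z_t+U_t .
\]
At an inactive level, $U_t=W_t-(t-A_t)=A_t(1-v_t)$. On $[t/2,t)$ we have $G/v_t=G(t)$, so $A_t\ge tG(t)/2$. As $\P_G(\xi=t)=G(t)(1-v_t)$, an inactive level satisfies
\[
t\,\P_G(\xi=t)\le2U_t .
\]
For $T\in\mT$ with $T\ge\sigma$, let $t_*$ be the largest active level not exceeding $T$, and let $t_*=\sigma$ if there is none. Using $W_\sigma\le\sigma\le\Delta$, we obtain
\begin{equation}\label{eq.trunc}
\E_G\big[\xi\one(\xi\le T)\big]\le W_{t_*}+\sum_{t_*<t\le T}t\,\P_G(\xi=t)\le3\Delta+\sum_{\sigma<t\le T}(Z_t+2U_t).
\end{equation}
This implies
\begin{equation}\label{eq.moment}
\E_G\xi^p\le C_p\Big(\Delta^p+\sum_{t>\sigma}t^{p-1}(Z_t+U_t)\Big).
\end{equation}
For $p=1$ take $T=1$ in \eqref{eq.trunc}. For $p<1$ insert \eqref{eq.trunc} into
\[
\E_G\xi^p\le\Delta^p+\sum_{T\in\mT,\ T>\Delta}T^{p-1}\E_G\big[\xi\one(\xi\le T)\big]
\]
and sum the geometric series in $T$. By \eqref{eq.moment}, Proposition \ref{prop.gamma}(iii) and Jensen's inequality,
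\begin{equation}\label{eq.V}
V_p:=\bPi\big[\E_G\xi^p\big]\le C_p\big(\eps^p+S_p+\bar S_p\big).
\end{equation}
Lemma \ref{lem.coupling} and $\|g-f_0\|_p\le\Delta$ give
\[
\int\|f-f_0\|_p^p\,d\Pi(f|N)\le\bPi[\Delta^p]+V_p+Cn^{-2}.
\]
Taking expectations and using \eqref{eq.S} and $\tau_n\le\eps$ proves \eqref{eq.size1}.

The median satisfies $|\hat f(x)-f_0(x)|^p\le2\int|f(x)-f_0(x)|^p\,d\Pi(f|N)$. So the posterior mean of $\|f-\hat f\|_p^p$ is at most three times that of $\|f-f_0\|_p^p$. Markov's inequality gives \eqref{eq.size2}.

Finally, let $\mu(x)=\bPi[\,|g(x)-f_0(x)|\,]$, so that $\int\mu\le C\eps$. For $x\notin O$, Markov's inequality applied to $|g(x)-f_0(x)|$ and to $\xi^{1/2}$ shows that
\[
\Pi\Big(|f(x)-f_0(x)|>\frac{8\mu(x)}\gamma+\frac{64V_{1/2}^2}{\gamma^2}\,\Big|\,N\Big)\le\frac\gamma4+Cn^{-2}<\frac\gamma2 .
\]
Hence $\hat b(x)-\hat a(x)\le16\mu(x)/\gamma+128V_{1/2}^2/\gamma^2$ outside $O$. By \eqref{eq.V} and \eqref{eq.S}, $E_{f_0}V_{1/2}^2\le C\eps$, the expectation being restricted to the event fixed above. Integrating over $x$ yields \eqref{eq.size3}.
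\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.lb}]
{\it (i).} We follow the construction in \cite{RW}. Divide $[0,1]$ into $n$ intervals $J_k$ of equal length and let $f_\omega=f_0+\frac12\sum_k\omega_k\one_{J_k}\in\mF$. The $\omega_k$ are independent Bernoulli variables with mean $\delta=1/(6\sqrt n)$. Let $\bar P$ be the resulting mixture of the laws $P_{f_\omega}$. Let $E_k$ be the event that no point over $J_k$ lies below $f_0+1/2$. Under $P_{f_0}$ these events are independent with probability $e^{-1/2}$, and
\[
\frac{d\bar P}{dP_{f_0}}=\prod_k\big(1-\delta+\delta e^{1/2}\one_{E_k}\big).
\]
The second moment is $(1+\delta^2(e^{1/2}-1))^n\le e^{1/36}$. So the total variation distance between $\bar P$ and $P_{f_0}$ is at most $0.1$. Since $n\delta\to\infty$, we have $\|f_\omega-f_0\|_p^p\ge\delta/4$ with probability at least $0.9$.

Let $A$ be the event that $\|f_0-\hat h\|_p\le\hat\rho$ and $\hat\rho^{\,p}<\delta/8$. On $A$ the ball contains no such $f_\omega$. Honesty gives $\bar P(A)\le0.2$, hence $P_{f_0}(A)\le0.3$ and $P_{f_0}(\hat\rho^{\,p}<\delta/8)\le0.4$.

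{\it (ii).} Let $K=\lceil n^{1/(\beta+1)}\rceil$. Take a smooth function $0\le\phi\le1$ supported in $(0,1)$ and equal to one on $[1/4,3/4]$. Put $\phi_k(x)=aK^{-\beta}\phi(Kx-k+1)$ for $1\le k\le K$. For small $a=a(\beta,R)\le1$, all functions $f_\omega=\sum_k\omega_k\phi_k$ with $\omega\in\{0,1\}^K$ lie in $\mF\cap\mC^\beta(R)$, and $n\int\phi_k\le1$.

Draw $\omega$ uniformly. Call $k$ blank if no point lies below the graph of $\phi_k$. These events are independent and have probability at least $1/2$. Given the data, the $\omega_k$ are independent, and for blank $k$ both values have probability at least $1/(1+e)>1/4$. For at least one of the two values, $|\hat h-f_\omega|\ge aK^{-\beta}/2$ on a subset of the $k$th interval of measure $1/(4K)$. By the law of large numbers this happens for at least $K/10$ indices with probability tending to one, uniformly in $\hat h$.
\end{proof}

\section{Proofs for Section \ref{sec.examples}}

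\begin{proof}[Proof of Lemma \ref{lem.graded}]
For $\sigma<1$ put $\delta=\kappa\sigma/4$ and
\[
\mathcal G_\sigma=\big\{g:\ \Pi_0(g':\|g'-g\|_\infty\le\delta)\ge e^{-\kappa n\sigma}\big\}.
\]
This set is Borel by Fubini's theorem. Let $\chi(y)=\min(y_+,1)$. Define $\Pi_\sigma$ as the law of $\chi(g-\delta)$ under $\Pi_0(\cdot\,|\,\mathcal G_\sigma)$. If $\Pi_0(\mathcal G_\sigma)=0$ or $\sigma=1$, let $\Pi_\sigma$ be the point mass at zero.

Functions in $\mathcal G_\sigma$ at mutual distances greater than $2\delta$ have disjoint $\delta$-balls, so there are at most $e^{\kappa n\sigma}$ of them. For a maximal such collection $(g_j)$, the brackets $[\chi(g_j-3\delta),\chi(g_j+\delta)]$ have size $\kappa\sigma$ and carry $\Pi_\sigma$. The family is therefore graded.

Let $f_0$ and $\eps$ satisfy the hypothesis. If $16\eps/\kappa>1$ there is nothing to prove. Otherwise take $\sigma\in\mT$ with $8\eps/\kappa\le\sigma<16\eps/\kappa$. Then $\delta\ge2\eps$. Every $g$ with $\|g-f_0\|_\infty\le\eps$ thus belongs to $\mathcal G_\sigma$ and satisfies $f_0-2\delta\le\chi(g-\delta)\le f_0$. Hence
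\[
\Pi_\sigma\big(g\le f_0,\ \|f_0-g\|_1\le\sigma\big)\ge e^{-n\eps}\ge e^{-n\sigma}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.adapt}]
In this proof, constants may depend on $\beta$ and $R$. By Theorem \ref{thm.size} it suffices to show that $\eps_n(f_0)\lesssim n^{-\beta/(\beta+1)}$ for large $n$.

Fix an integer $s>\beta$. For suitable constants $A$ and $B$, the corresponding basis has at most $A2^j$ functions at level $j$, and
\[
\Big\|\sum_kx_k\psi_{jk}\Big\|_\infty\le A2^{j/2}\max_k|x_k|,\qquad|\langle f_0,\psi_{jk}\rangle|\le B2^{-j(\beta+1/2)}
\]
for all $f_0\in\mF\cap\mC^\beta(R)$, see \cite{CDV}. The prior selects this $s$, together with $a\in[\beta-1/\log n,\beta]$ and $b\in[B,2B]$, with probability of order $1/\log n$. For such $a$ and $b$, the numbers $u_{jk}=b^{-1}2^{j(a+1/2)}\langle f_0,\psi_{jk}\rangle$ lie in $[-1,1]$.

Choose $J$ with $2^J\asymp n^{1/(\beta+1)}$. The event that $|\eta_{jk}-u_{jk}|\le2^{-(J-j)(\beta+1)}$ for all $j\le J$ and all $k$ has probability at least
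\[
\prod_{j\le J}\big(2^{-1-(J-j)(\beta+1)}\big)^{A2^j}\ge e^{-C2^J}.
\]
On this event,
\[
\|g-f_0\|_\infty\le Ab\Big(\sum_{j\le J}2^{-ja}2^{-(J-j)(\beta+1)}+2\sum_{j>J}2^{-ja}\Big)\lesssim2^{-Ja}\lesssim2^{-J\beta}.
\]
Since $2^J\asymp n2^{-J\beta}$, Lemma \ref{lem.graded} applies with $\eps$ a large multiple of $n^{-\beta/(\beta+1)}$.
\end{proof}

\section{Proofs for Section \ref{sec.plain}}

\begin{proof}[Proof of Theorem \ref{thm.identity}]
Let $Z(N)$ be the denominator in \eqref{eq.bayes}. It is positive because $\Pi(f\le f_0)>0$. It is almost surely finite because
\[
E_{f_0}Z(N)=\int e^{n\int f-n\int(f-f_0)_+}\,d\Pi(f)\le e^{n\int f_0}.
\]
The residuals $Y_i-f_0(X_i)$ form a Poisson process of rate $n$ on $[0,\infty)$ with independent uniform marks $X_i$. Let $V$ be the smallest residual and $X$ its mark. Delete this point, move all other points down by $V$, and call the result $N'$. Then $V$, $X$ and $N'$ are independent, $V$ is exponential with mean $1/n$, $X$ is uniform, and $N'$ has law $P_{f_0}$.

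In the integral defining $Z(N)$, substitute $\zeta+V$ for $\zeta$. The function $f+V$ is feasible for $N$ exactly when $f$ is feasible for $N'$ and $f(X)\le f_0(X)$. The substitution changes the logarithm of the density of $\zeta$ by at most $V$. Hence, for some random $\vartheta\in[-1,1]$,
\begin{equation}\label{eq.increment}
\log Z(N)-\log Z(N')=nV+\vartheta V+\log\Pi\big(f(X)\le f_0(X)\,\big|\,N'\big).
\end{equation}
The left-hand side is a difference of two identically distributed real variables, and its positive part is at most $(n+1)V$. Such a difference is integrable with mean zero. To see this, clip both variables to $[-K,K]$. The difference of the clipped variables has mean zero, and its positive and negative parts increase to those of the original difference as $K\to\infty$.

Taking expectations in \eqref{eq.increment} proves the first assertion. If the $\gamma$-quantile exceeds $f_0(x)$, then $\Pi(f(x)\le f_0(x)|N)\le\gamma$. The second assertion therefore follows from Markov's inequality.
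\end{proof}

\begin{proof}[Proof of Proposition \ref{prop.fail}]
Let $A_k$ be the set of $x\in[0,1]$ for which the fractional part of $kx$ is less than $\eta$. For every integrable $\ell$ we have $\int_{A_k}\ell\to\eta\int\ell$ as $k\to\infty$. Choose $k$ such that $\int_{A_k}\ell\ge\frac\eta2\int\ell$ for the finitely many lower ends $\ell$ of the brackets, and put $f_0=1-\one_{A_k}$. Then $\int(\ell-f_0)_+=\int_{A_k}\ell$. A lower end with $\int\ell>4\eps/\eta$ is thus feasible with probability at most $e^{-2n\eps}$. By a union bound, none of them is feasible with probability at least $1-e^{-n\eps}$. In that case every feasible $f\in\Theta$ satisfies $\int f\le4\eps/\eta+\eps$.
\end{proof}

\end{document}
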